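\documentclass[10pt,reqno]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref,cite}

\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Vor}{\operatorname{Vor}}
\newcommand{\cut}{\operatorname{cut}}
\newcommand{\SL}{\operatorname{SL}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\allowdisplaybreaks

\begin{document}

\title{Nearly maximal Gaussian periods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, on a logarithmic scale, how many Gaussian periods of length $d$
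modulo a prime $p$ come close to the trivial bound $d$. The estimates hold for
every prime and every length, and they reveal a sharp threshold at
$d=2e^{\gamma}\log p$. As a by-product, we obtain Gauss sums whose size is
within six percent of the upper bound conjectured by Montgomery, Vaughan, and
Wooley.
\end{abstract}

\maketitle

\section{Introduction}

Exponential sums over a subgroup $H$ of $\F_p^{\times}$ behave in opposite ways
at the two ends of the range of $|H|$. If $|H|$ exceeds a fixed power of $p$,
then all of the nontrivial sums exhibit cancellation, by a theorem of
J.~Bourgain, A.~Glibichuk, and S.~Konyagin \cite{BGK}. If $|H|$ is fixed, then
they are distributed like the values of a Laurent polynomial on a torus
\cite{Myerson,DGL}, and a positive proportion of them are nearly as large as
$|H|$ (see \cite{KU} for subgroups of slowly growing prime order). Much less is
known in between, and E.~Kowalski has asked what can be said when $|H|$ is a
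power of $\log p$ \cite[Rem.~1.2]{Kowalski}. In this paper we count the nearly
maximal sums throughout the intermediate range, and we find the exact point at
which they cease to be plentiful.

Let $p\geq 17$ be prime, let $H$ be the subgroup of $\F_p^{\times}$ of order
$d\geq 2$, and write $e(\theta)=\exp(2\pi i\theta)$. The \emph{Gaussian periods}
of length $d$ are the sums
\begin{equation*}
  \eta(a)=\sum_{h\in H}e\left(\frac{ah}{p}\right).
\end{equation*}
For $0<\eps<1$ we study the quantity
\begin{equation*}
  N(\eps)=\#\{a\in\F_p : |\eta(a)|\geq(1-\eps)d\},
\end{equation*}
in which the residue $a=0$ is always counted.

Dirichlet's box principle gives $N(\eps)\geq p\,(c\eps)^{d/2}$ for an absolute
constant $c>0$. It therefore produces nearly maximal periods when $d$ is at most
about $2\log p/\log(1/\eps)$; see \cite{MVW,KS} for lower bounds for these sums.
In the other direction, Konyagin \cite{Konyagin} proved that
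$|\eta(a)|\leq d\,(1-c_{\delta}(\log p)^{-1-\delta})$ for all $a\neq0$ as soon
as $d\geq\log p/(\log\log p)^{1-\delta}$, and Bourgain \cite{Bourgain} showed
that a coset of $H$ cannot concentrate in $[-p^{\beta},p^{\beta}]$, with
$\beta<1$, once $d$ exceeds a suitable power of $\log p$. Konyagin's saving is
close to the most that one can expect for an individual $a$, since
$\eta(1)=d+O(1)$ when $p=2^d-1$ is a Mersenne prime. This is one reason for
counting the large periods instead of trying to exclude them.

It turns out that the threshold does not shrink with $\eps$, as the box
principle would suggest. Let $\gamma$ denote Euler's constant, and put
\begin{equation*}
  \kappa=2e^{\gamma}=3.5621\ldots,\qquad D=\min\{d,\ \log p\,(\log\log p)^3\}.
\end{equation*}
A \emph{primorial} is the product of all primes below some bound.

\begin{thm}\label{TheoremThreshold}
There are absolute constants $C,\eps_0>0$ for which the following hold.
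\begin{enumerate}
\item[(i)] For all $p$, all $H$, and all $\eps\leq\eps_0$,
\begin{equation*}
  N(\eps)\leq 2\exp(C\eps^{1/4}D)\,\max\{1,\ p\,e^{-d/\kappa}\}.
\end{equation*}
\item[(ii)] Fix $0<s<\frac12$, let $d\to\infty$ through primorials, and let $p$
be any prime with $p\equiv1\pmod d$. Then there are at least
$p\,e^{-(1+o(1))d/\kappa}$ residues $a$ for which every element of $aH$ has a
representative in $[-sp,sp]$. Each of them is counted by $N(\eps)$ if
$\eps\geq2\pi^2s^2$.
\end{enumerate}
\end{thm}

Thus if $d\sim c\log p$ and $\eps$ tends to zero slowly enough, then
\begin{equation*}
  N(\eps)\leq p^{\max\{0,\,1-c/\kappa\}+o(1)},
\end{equation*}
with equality whenever $d$ is a primorial. No primes are excluded from either
assertion.

If $p=kd+1$, then $G(a)=\sum_{x\in\F_p}e(ax^k/p)=1+k\eta(a)$ is a Gauss sum of
order $k$. A conjecture of H.~L.~Montgomery, R.~C.~Vaughan, and T.~D.~Wooley
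\cite{MVW} (see also \cite{HBK}) asserts that
$|G(a)|\leq(1+o(1))\sqrt{2kp\log kp}$ for $a\neq0$, as $k$ and $p/k$ tend to
infinity. We neither prove nor disprove this conjecture, but we show that it has
very little room to spare.

\begin{cor}\label{CorollaryGauss}
There is a sequence of pairs $(p,k)$, with $k\mid p-1$ and with $k$ and $p/k$
tending to infinity, along which
\begin{equation*}
  \max_{a\neq0}|G(a)|\geq\Big(\sqrt{e^{\gamma}/2}-o(1)\Big)\sqrt{2kp\log kp}.
\end{equation*}
Here $\sqrt{e^{\gamma}/2}=0.9436\ldots$.
\end{cor}

Both statements are consequences of a more precise result (Theorem
\ref{TheoremMain}), which takes the factorization of $d$ into account. Letting
$\ell$ denote a prime, define
\begin{equation}\label{eq-E}
  S(m)=\sum_{\ell\mid m}\frac{\log\ell}{\ell-1},\qquad
  E_d(\tau)=\frac d2\,\min_{m\mid d}\ \frac{\phi(m)}{m}\big(\tau+S(m)\big).
\end{equation}
Some values appear in Table \ref{TableE}. We prove in Section
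\ref{SectionAsymptotic} that
\begin{equation}\label{eq-Asymptotic}
  \log\frac{p}{N(\eps)}\sim\min\big\{\log p,\ E_d\big(\log(1/\eps)\big)\big\}
\end{equation}
as $p\to\infty$ and $\eps\to0$. If $d=O(\log p)$, then $\eps$ may tend to zero
at any rate. For unrestricted $d$, it is enough that $\eps$ be smaller than every
fixed power of $1/\log\log p$.

\begin{table}[h]
\begin{equation*}
\renewcommand{\arraystretch}{1.5}
\begin{array}{|c|c|}
\hline
d & E_d(\tau)\\
\hline\hline
\text{prime} & \frac12\min\{d\tau,\ (d-1)\tau+\log d\}\\
2^a & \frac d4(\tau+\log2)\\
2^a3^b & \frac d6(\tau+\log2+\frac12\log3)\\
\text{primorial},\ d\to\infty & (1+o(1))\,d/\kappa\\
\hline
\end{array}
\end{equation*}
\caption{The exponent \eqref{eq-E} for a large fixed $\tau$, with $a,b\geq1$. In
the last row the main term is independent of $\tau$.}
\label{TableE}
\end{table}

\section{Cyclotomic sublattices}\label{SectionLattices}

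We begin by turning the problem into one about short vectors. The determinant of
a lattice is its covolume in its real span, and $\det\{0\}=1$. Sublattices may
have any rank. If $M$ is a primitive sublattice of $\Lambda$, then $\Lambda/M$ is
identified with the orthogonal projection of $\Lambda$ onto $M^{\perp}$, so that
$\det\Lambda=\det M\det(\Lambda/M)$. We make free use of some standard facts. A
lattice has only finitely many sublattices whose determinant is below a given
bound. Every sublattice of $\Z^n$ has determinant at least $1$, and
$\det(V\cap\Z^n)=\det(V^{\perp}\cap\Z^n)$ for each rational subspace $V$.
Finally, the function
\begin{equation*}
  f_{\tau}(M)=\log\det M+\frac{\tau}{2}\rank M
\end{equation*}
satisfies
\begin{equation}\label{eq-Submodular}
  f_{\tau}(M+M')+f_{\tau}(M\cap M')\leq f_{\tau}(M)+f_{\tau}(M')
\end{equation}
for any two sublattices of a lattice (see \cite{Grayson,RS}).

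Fix an integer $\omega$ whose residue generates $H$. For $n\geq1$, let
\begin{equation*}
  \Lambda_n=\Z^n+\Z\cdot\tfrac1p(1,\omega,\ldots,\omega^{n-1}).
\end{equation*}
The cosets of $\Z^n$ in $\Lambda_n$ correspond to the residues $b$ modulo $p$.
The shortest vector in the coset of $b$ has squared length
$\sum_{j<n}\|b\omega^j/p\|^2$, where $\|\cdot\|$ is the distance to the nearest
integer.

\begin{lem}\label{LemmaShort}
Let $\mathcal B$ be the set of all $b$ in $\F_p$ such that
$\sum_{h\in H}\|bh/p\|^2\leq\eps d/2$. Then $N(\eps)\leq|\mathcal B|$. On the
other hand, if $\|ah/p\|\leq s$ for all $h$ in $H$, then
$\operatorname{Re}\eta(a)\geq(1-2\pi^2s^2)d$.
\end{lem}

\begin{proof}
Suppose that $|\eta(a)|\geq(1-\eps)d$, and let $z=\eta(a)/|\eta(a)|$. Then
\begin{equation*}
  \sum_{h\in H}|e(ah/p)-z|^2=2d-2|\eta(a)|\leq2\eps d.
\end{equation*}
Put $b=(1-\omega)a$. Since $|1-e(x)|\geq4\|x\|$ and $\omega H=H$, the triangle
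inequality gives
\begin{equation*}
  16\sum_{h\in H}\|bh/p\|^2\leq\sum_{h\in H}|e(ah/p)-e(a\omega h/p)|^2\leq8\eps d.
\end{equation*}
The map $a\mapsto b$ is injective because $d\geq2$. The last assertion follows
from $\cos2\pi x\geq1-2\pi^2x^2$.
\end{proof}

The cyclic shift $\sigma$ of $\R^d$, given by $(\sigma x)_j=x_{j+1}$, is an
isometry that preserves $\Lambda_d$. Its characteristic polynomial $X^d-1$ is the
product of the distinct cyclotomic polynomials $\Phi_n$ with $n\mid d$. Hence the
$\sigma$-invariant rational subspaces of $\R^d$ are precisely the spaces
\begin{equation*}
  V_A=\ker F_A(\sigma),\qquad F_A=\prod_{n\in A}\Phi_n,
\end{equation*}
where $A$ is a set of divisors of $d$. Note that $\dim V_A=\sum_{n\in A}\phi(n)$.

Make the divisors of $d$ into a graph by joining $n$ to $n\ell^j$, for each prime
$\ell$ and each $j\geq1$ with $n\ell^j\mid d$, by an edge of weight
$\phi(n)\log\ell$. Let $\cut(A)$ be the total weight of the edges that have
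exactly one endpoint in $A$.

\begin{prop}\label{PropDet}
We have $\log\det(V_A\cap\Z^d)=\frac12\cut(A)$. The index of $V_A\cap\Z^d$ in
$V_A\cap\Lambda_d$ is $p$ if $d\in A$, and is $1$ otherwise.
\end{prop}

\begin{proof}
Let $B$ be the complement of $A$, so that $V_B=V_A^{\perp}$. Identify $\Z^d$ with
$\Z[X]/(X^d-1)$ in such a way that $\sigma$ is multiplication by $X$. Then
$V_A\cap\Z^d$ and $V_B\cap\Z^d$ are the ideals generated by $F_B$ and $F_A$,
respectively. They are orthogonal and have the same determinant. The square of
this determinant is therefore the index of their sum, namely
\begin{equation*}
  |\Z[X]/(F_A,F_B)|=|\Res(F_A,F_B)|.
\end{equation*}
For $n<n'$, the number $|\Res(\Phi_n,\Phi_{n'})|$ equals $\ell^{\phi(n)}$ if
$n'/n$ is a power of a prime $\ell$, and equals $1$ otherwise \cite{Apostol}. This
proves the first claim.

Let $w=(1,\omega,\ldots,\omega^{d-1})$, so that $\sigma w\equiv\omega w\pmod p$.
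If $V_A$ contains a vector congruent to $bw/p$ modulo $\Z^d$, then
$bF_A(\omega)\equiv0\pmod p$. When $d\notin A$ this forces $b\equiv0$, since
$\omega$ has order $d$.

For the case $d\in A$ we use the congruence $\Phi_d(\omega)\equiv0\pmod p$, as in
\cite{Myerson} and \cite[\S6]{DGL}. Extend
$1,\omega,\ldots,\omega^{\phi(d)-1}$ by the linear recurrence whose characteristic
polynomial is $\Phi_d$. The result is a sequence of integers $x_j$ with period
$d$, and $x_j\equiv\omega^j\pmod p$. Thus $\frac1p(x_0,\ldots,x_{d-1})$ lies in
$V_{\{d\}}\cap\Lambda_d$ but not in $\Z^d$.
\end{proof}

If $\ell^v$ is the exact power of $\ell$ dividing $n$, and $v\geq1$, then
\begin{equation}\label{eq-PhiSum}
  \sum_{j=1}^{v}\phi(n/\ell^j)=\frac{\phi(n)}{\ell-1}.
\end{equation}
In particular,
\begin{equation}\label{eq-Primitive}
  \log\det(V_{\{d\}}\cap\Z^d)=\tfrac12\phi(d)S(d).
\end{equation}
This formula does not involve $p$, and it holds for every $d\geq1$.

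\begin{example}
For $d=6$, the lattice $V_{\{6\}}\cap\Z^6$ has the basis $(1,0,-1,-1,0,1)$,
$(0,1,1,0,-1,-1)$, whose Gram determinant is $12$. The edges at $6$ lead to $2$
and $3$, and their weights are $\log3$ and $2\log2$.
\end{example}

\section{Concentrated cosets}\label{SectionLower}

Our lower bound comes from applying the box principle inside a well-chosen
subspace. For this we need a theorem of J.~Vaaler \cite{Vaaler}.

\begin{lem}\label{LemmaVaaler}
The intersection of $[-\frac12,\frac12]^d$ with an $r$-dimensional linear subspace
of $\R^d$ has $r$-dimensional volume at least $1$.
\end{lem}

\begin{prop}\label{PropLower}
If $0<s<\frac12$, then the number of $a$ in $\F_p$ such that $\|ah/p\|\leq s$ for
all $h$ in $H$ is at least $p\exp\big(-E_d(2\log(1/s))\big)$.
\end{prop}

\begin{proof}
Let $m\mid d$, and let $V=\ker\Phi_m(\sigma^{d/m})$. Group the coordinates of
$\R^d$ according to the residue of their index modulo $d/m$. This exhibits
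$V\cap\Z^d$ as an orthogonal sum of $d/m$ copies of the lattice in
\eqref{eq-Primitive}, with $m$ in place of $d$. Hence $V$ has dimension
$r=d\phi(m)/m$, and $\det(V\cap\Z^d)=e^{rS(m)/2}$. Since $\Phi_d(X)$ divides
$\Phi_m(X^{d/m})$, we have $V=V_A$ for a set $A$ that contains $d$. By Proposition
\ref{PropDet}, the lattice $M=V\cap\Lambda_d$ has determinant $e^{rS(m)/2}/p$.

The set $V\cap[-\frac s2,\frac s2]^d$ has volume at least $s^r$, by Lemma
\ref{LemmaVaaler}. Averaging over $V/M$, we find a translate of it that contains
at least
\begin{equation*}
  \frac{s^r}{\det M}=p\exp\Big(-\frac r2\big(2\log(1/s)+S(m)\big)\Big)
\end{equation*}
points of $M$. Subtracting one of these points from all of them gives as many
points of $\Lambda_d$ in $[-s,s]^d$. They are distinct modulo $\Z^d$ because
$s<\frac12$. It remains to choose the best $m$.
\end{proof}

\begin{example}
The choice $m=1$ gives $ps^d$, which is the usual box principle. The choice $m=d$
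gives $p\,s^{\phi(d)}e^{-\phi(d)S(d)/2}$. When $d$ is a large primorial and $s$ is
fixed, the factor $s^{\phi(d)}$ is $e^{-o(d)}$, and the whole cost comes from the
determinant.
\end{example}

\section{Minimal cuts}\label{SectionCuts}

In this section we show that no invariant subspace does appreciably better than
those used in Proposition \ref{PropLower}. We rely on the estimates of Mertens,
which state that for $x\geq2$,
\begin{equation}\label{eq-Mertens}
  \Pi(x):=\prod_{\ell<x}\Big(1-\frac1\ell\Big)
  =\frac{e^{-\gamma}}{\log x}\Big(1+O\Big(\frac1{\log x}\Big)\Big),\qquad
  \sum_{\ell<x}\frac{\log\ell}{\ell-1}=\log x+O(1).
\end{equation}
In particular, $\Pi(x)\log x$ lies between two positive constants, and there is
an absolute constant $C_1\geq0$ such that
\begin{equation}\label{eq-MertensRatio}
  \frac{\Pi(y)}{\Pi(x)}\log y\geq\log x-C_1\qquad(2\leq x\leq y).
\end{equation}

\begin{prop}\label{PropCut}
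If $\tau\geq0$ and $d\in A$, then
\begin{equation*}
  \tau\sum_{n\in A}\phi(n)+\cut(A)\geq2E_d(\tau-C_1).
\end{equation*}
\end{prop}

\begin{proof}
Let $\ell_1<\cdots<\ell_w$ be the primes dividing $d$. Define
\begin{equation*}
  U_0=\tau,\qquad U_i=U_{i-1}+\frac{\min\{U_{i-1},\log\ell_i\}}{\ell_i-1}.
\end{equation*}
Suppose that $n\mid d$ and that $d/n$ is coprime to $\ell_1\cdots\ell_i$. Let
$B_i(n)$ be the set of divisors $n'$ of $n$ such that all prime factors of $n/n'$
are among $\ell_1,\ldots,\ell_i$. Let $c_i(n)$ be the sum of $\tau\phi(n')$ over
$n'$ in $A\cap B_i(n)$, plus the weight of those edges inside $B_i(n)$ which have
exactly one endpoint in $A$. The quantity to be estimated is $c_w(d)$. We claim
that
\begin{equation}\label{eq-Block}
  c_i(n)\geq\phi(n)U_i\qquad\text{whenever }n\in A.
\end{equation}

This is clear for $i=0$. For $i\geq1$, let $\ell=\ell_i$, and let $\ell^v$ be the
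exact power of $\ell$ dividing $n$. Then $B_i(n)$ is the disjoint union of the
sets $B_{i-1}(n/\ell^j)$ for $0\leq j\leq v$. By induction, the set with $j=0$
contributes at least $\phi(n)U_{i-1}$. Let $j\geq1$. If $n/\ell^j\in A$, then the
$j$th set contributes at least $\phi(n/\ell^j)U_{i-1}$. If not, then the edge from
$n/\ell^j$ to $n$ contributes $\phi(n/\ell^j)\log\ell$. No contribution has been
counted twice, so \eqref{eq-Block} follows from \eqref{eq-PhiSum}.

Now put $\rho_i=\prod_{t\leq i}(1-1/\ell_t)$ and $W_i=\rho_iU_i$, so that
$c_w(d)\geq dW_w$. The recursion becomes
\begin{equation}\label{eq-W}
  W_i=\Big(1-\frac1{\ell_i}\Big)W_{i-1}
  +\frac1{\ell_i}\min\{W_{i-1},\ \rho_{i-1}\log\ell_i\}.
\end{equation}
Let $j$ be the largest index in $\{0,1,\ldots,w\}$ such that
$\log\ell_i\leq U_{i-1}$ for all $1\leq i\leq j$, and let $m=\ell_1\cdots\ell_j$.
Then $U_j=\tau+S(m)$ and $\rho_j=\phi(m)/m$. For $j<i\leq w$, the inequality
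\eqref{eq-MertensRatio} and the maximality of $j$ give
\begin{equation*}
  \rho_{i-1}\log\ell_i
  \geq\rho_j\frac{\Pi(\ell_i)}{\Pi(\ell_{j+1})}\log\ell_i
  \geq\rho_j(\log\ell_{j+1}-C_1)\geq\rho_j(U_j-C_1).
\end{equation*}
By \eqref{eq-W}, we have $W_i\geq\rho_j(U_j-C_1)$ for all $i\geq j$. Therefore
\begin{equation*}
  c_w(d)\geq d\,\frac{\phi(m)}m\big(\tau-C_1+S(m)\big)\geq2E_d(\tau-C_1).\qedhere
\end{equation*}
\end{proof}

The next proposition accounts for the constant $\kappa$.

\begin{prop}\label{PropKappa}
There is an absolute constant $\tau_0\geq0$ such that $E_d(\tau)\geq d/\kappa$ for
all $d$ and all $\tau\geq\tau_0$. If $\tau$ is fixed and $d\to\infty$ through
primorials, then $E_d(\tau)\leq(1+o(1))d/\kappa$.
\end{prop}

\begin{proof}
Write $g(m)=\frac{\phi(m)}m(\tau+S(m))$, which depends only on the primes dividing
$m$. If $m$ is the product of the primes below $x$, where $x\geq2$, then
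\eqref{eq-Mertens} gives
\begin{equation}\label{eq-Primorial}
  g(m)=\tau\,\Pi(x)+e^{-\gamma}+O(1/\log x)
\end{equation}
with an absolute implied constant. Taking $m=d$ proves the second assertion.

For the first, let $m$ minimize $g$ among the squarefree integers with no prime
factor exceeding $d$. Observe that
\begin{equation*}
  g(n\ell)-g(n)=\frac{\phi(n)}{n\ell}\big(\log\ell-\tau-S(n)\big)
  \qquad(\ell\nmid n).
\end{equation*}
Hence a prime $\ell\leq d$ satisfies $\log\ell\geq\tau+S(m)$ if $\ell\nmid m$, and
satisfies $\log\ell\leq\tau+S(m/\ell)<\tau+S(m)$ if $\ell\mid m$. It follows that
$m$ is the product of all primes below some $x\geq2$. Since $\Pi(x)\log x$ is
bounded below by a positive constant, \eqref{eq-Primorial} shows that
$g(m)\geq e^{-\gamma}$ once $\tau$ exceeds an absolute constant.
\end{proof}

\section{Gaussian mass}\label{SectionMass}

To bound $N(\eps)$ from above, we must know that a lattice with many short vectors
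has a sublattice of small determinant. This is the content of the reverse
Minkowski theorem of O.~Regev and N.~Stephens-Davidowitz \cite{RS} (see also
\cite{LRR}). Their theorem loses a factor of order $\log n$ in scale, where $n$ is
the rank. Here that would move $\tau$ by a multiple of $\log\log d$, which we
cannot afford. We therefore prove a variant that has no such loss, but allows a
small exponential error. The argument is that of \cite[\S4]{RS}, which draws on
ideas of Shapira--Weiss \cite{SW} and Bobkov \cite{Bobkov}. Our only change is to
use Pisier's ellipsoids as the input from convexity.

For a lattice $L$ of rank $n$ and a measurable subset $B$ of its span, let
\begin{equation*}
  \Theta_s(L)=\sum_{y\in L}e^{-\pi|y|^2/s^2},\qquad
  \mu_s(B)=s^{-n}\int_Be^{-\pi|x|^2/s^2}\,dx.
\end{equation*}
We call $L$ \emph{stable} if $\det L=1$ and all sublattices of $L$ have
determinant at least $1$. The Voronoi cell of $L$ is denoted by $\Vor L$.

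Part (i) of the following lemma is due to G.~Pisier \cite[Ch.~7]{Pisier}, and part
(ii) to D.~Cordero-Erausquin, M.~Fradelizi, and B.~Maurey \cite{CFM}.

\begin{lem}\label{LemmaConvex}
Let $B$ be an origin-symmetric convex body in $\R^n$.
\begin{enumerate}
\item[(i)] There is an origin-symmetric ellipsoid $\mathcal E$ such that, for
every $t\geq1$, the body $B$ is covered by at most $e^{C_2n/t}$ translates of
$t\mathcal E$, and $\mathcal E$ is covered by at most $e^{C_2n/t}$ translates of
$tB$. Here $C_2$ is an absolute constant.
\item[(ii)] For each real symmetric matrix $T$, the function
$t\mapsto\mu_s(e^{tT}B)$ is log-concave.
\end{enumerate}
\end{lem}

\begin{lem}\label{LemmaPosition}
There are absolute constants $C_3>0$ and $0<s_0\leq1$ with the following property.
If $B$ is an origin-symmetric convex body of volume $1$ in $\R^n$ and
$0<s\leq s_0$, then $\mu_s(gB)\geq\exp(-C_3ns^{2/3})$ for some $g$ in $\SL_n(\R)$.
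\end{lem}

\begin{proof}
After applying an element of $\SL_n(\R)$, we may assume that $\mathcal E$ is a
ball. Taking $t=1$ in Lemma \ref{LemmaConvex}(i) gives
$\vol\mathcal E\geq e^{-C_2n}$, so the radius of $\mathcal E$ is at least
$c\sqrt n$ for an absolute constant $0<c\leq1$. Let $s_0=c^{3/2}$ and
$t=cs^{-2/3}\geq1$. The ball of radius $s^{2/3}\sqrt n$ lies in
$t^{-1}\mathcal E$, so it is covered by at most $e^{C_2n/t}$ translates of $B$.
Since $\int|x|^2\,d\mu_s=ns^2/2\pi$, Markov's inequality shows that this ball has
measure at least $1-s^{2/3}/2\pi$. The function $y\mapsto\mu_s(B+y)$ is even and
log-concave, so it is largest at $y=0$. We conclude that
\begin{equation*}
  \mu_s(B)\geq\Big(1-\frac{s^{2/3}}{2\pi}\Big)\exp\big(-C_2ns^{2/3}/c\big),
\end{equation*}
and we may take $C_3=1+C_2/c$.
\end{proof}

\begin{lem}\label{LemmaStable}
If $L$ is a stable lattice of rank $n$ and $0<s\leq s_0$, then
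$\Theta_s(L)\leq\exp(C_3ns^{2/3})$.
\end{lem}

\begin{proof}
Write $J(L)=\mu_s(\Vor L)$. Pairing $x$ with $-x$ in the integral shows that
$\mu_s(y+\Vor L)\geq e^{-\pi|y|^2/s^2}J(L)$. Summing over $y$ in $L$ gives
$\Theta_s(L)J(L)\leq1$. It is therefore enough to prove that
$J(L)\geq\exp(-C_3ns^{2/3})$, which we do by induction on $n$.

If $B=\Vor L$ and $g\in\SL_n(\R)$, then $gB$ is a fundamental domain for $gL$, and
so
\begin{equation}\label{eq-Voronoi}
  J(gL)=s^{-n}\int_B\max_{y\in L}e^{-\pi|g(x+y)|^2/s^2}\,dx.
\end{equation}
Thus $J$ is continuous. The stable lattices in $\R^n$ form a compact set, by
Mahler's criterion, so we may assume that $L$ minimizes $J$ on this set.

Suppose first that $L$ has a sublattice $M$ with $0<\rank M<n$ and $\det M=1$.
Then $M$ is primitive, and both $M$ and $L/M$ are stable. The product
$\Vor M\times\Vor(L/M)$ is a fundamental domain for $L$, and no fundamental domain
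has larger measure than the Voronoi cell. Hence $J(L)\geq J(M)J(L/M)$, and the
inductive hypothesis applies.

Suppose now that there is no such $M$, as is the case when $n=1$. Then $gL$ is
stable for all $g$ in $\SL_n(\R)$ near the identity. Let $T$ be symmetric with
trace zero. The function $t\mapsto J(e^{tT}L)$ has a local minimum at $t=0$. The
function $t\mapsto\mu_s(e^{tT}B)$ is obtained from \eqref{eq-Voronoi} by keeping
only the term $y=0$. For $x$ in the interior of $B$, the two integrands agree when
$|t|$ is small enough, and both are Lipschitz in $t$, uniformly in $x$. By
dominated convergence, the two functions have the same derivative at $t=0$, and
this derivative must vanish. Lemma \ref{LemmaConvex}(ii) now shows that
$\mu_s(B)\geq\mu_s(e^TB)$. Every $g$ in $\SL_n(\R)$ is an orthogonal matrix times
some such $e^T$, so $\mu_s(B)\geq\mu_s(gB)$ for all $g$. An appeal to Lemma
\ref{LemmaPosition} completes the induction.
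\end{proof}

\begin{prop}\label{PropCount}
There are absolute constants $C_4,\delta_0>0$ such that, if $\Lambda$ is a lattice
of rank $n$ and $\delta=\eps e^{\tau}\leq\delta_0$, then
\begin{equation*}
  \#\{x\in\Lambda:|x|^2\leq\eps n\}
  \leq\exp\Big(C_4\delta^{1/4}n-\min_{M\subseteq\Lambda}f_{\tau}(M)\Big).
\end{equation*}
\end{prop}

\begin{proof}
Replacing $\Lambda$ by $e^{\tau/2}\Lambda$, we may assume that $\tau=0$ and
$\eps=\delta$. The canonical filtration of $\Lambda$ \cite{Grayson} is a chain of
primitive sublattices $\{0\}=M_0\subset\cdots\subset M_q=\Lambda$ such that
$M_i/M_{i-1}=\lambda_iL_i$, where each $L_i$ is stable and
$0<\lambda_1<\cdots<\lambda_q$.

We use two consequences of Poisson summation. First, the Gaussian sum over a coset
of a lattice, within its span, is at most the sum over the lattice itself. This
gives $\Theta_s(\Lambda)\leq\prod_i\Theta_s(\lambda_iL_i)$. Second,
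$\Theta_s(\lambda L)\leq\lambda^{-\rank L}\Theta_s(L)$ for $\lambda<1$. For
$\lambda\geq1$ we simply have $\Theta_s(\lambda L)\leq\Theta_s(L)$. If exactly $j$
of the $\lambda_i$ are less than $1$, then Lemma \ref{LemmaStable} yields
\begin{equation*}
  \Theta_s(\Lambda)\leq\frac{\exp(C_3ns^{2/3})}{\det M_j}\qquad(0<s\leq s_0).
\end{equation*}
The number of points to be counted is at most
$e^{\pi\delta n/s^2}\Theta_s(\Lambda)$. Now take $s=\delta^{3/8}$,
$\delta_0=s_0^{8/3}$, and $C_4=C_3+\pi$.
\end{proof}

\begin{example}
Some exponential factor is unavoidable. All sublattices of $\Z^n$ satisfy
$f_0(M)\geq0$, yet $\Z^n$ contains at least $\binom{n}{\lfloor\eps n\rfloor}$
points with $|x|^2\leq\eps n$.
\end{example}

\section{Long periods}\label{SectionLong}

When $d$ is much larger than $\log p$, the error in Proposition \ref{PropCount} is
too large for $\Lambda_d$, and we work instead with $\Lambda_n$ for a smaller $n$.
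The cyclic symmetry is then lost. As in Konyagin's treatment of a single residue
\cite{Konyagin}, we replace it by a linear recurrence and appeal to the following
theorem of E.~Dobrowolski \cite{Dobrowolski}. We write $\mathcal M(P)$ for the
Mahler measure of a polynomial $P$.

\begin{lem}\label{LemmaDobrowolski}
There is an absolute constant $c>0$ such that the following holds for $r\geq2$. If
$Q\in\Z[X]$ is irreducible, $1\leq\deg Q\leq r$, and $\pm Q$ is neither $X$ nor a
cyclotomic polynomial, then $\log\mathcal M(Q)\geq c(\log r)^{-3}$.
\end{lem}

We also need a familiar fact from linear algebra. Let $\Q[X]_{<k}$ be the space of
rational polynomials of degree less than $k$.

\begin{lem}\label{LemmaPrincipal}
If $I$ is a subspace of $\Q[X]$ of finite dimension $k\geq1$, then
$\dim(I+XI)\geq k+1$. If equality holds, then $I=P\cdot\Q[X]_{<k}$ for some
polynomial $P$.
\end{lem}

\begin{proof}
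The inequality follows by considering an element of largest degree. Suppose that
equality holds and that $k\geq2$, the case $k=1$ being trivial. Let
$I'=\{F\in I:XF\in I\}$. Then $XI'=I\cap XI$ has dimension $k-1$. The space
$I'+XI'$ lies in $I$ and has dimension at least $k$, so it equals $I$. Now apply
induction to $I'$.
\end{proof}

\begin{prop}\label{PropWindow}
There is an absolute constant $C_5\geq1$ with the following property. If
$n=\lceil C_5\log p\,(\log\log p)^3\rceil$ and $d\geq n$, then $f_2(M)\geq0$ for
every sublattice $M$ of $\Lambda_n$.
\end{prop}

\begin{proof}
Write $f=f_2$ and $r=\lfloor\log p\rfloor$. We take $C_5\geq4$, so that $n\geq4r$.
Let $M$ minimize $f$ among the sublattices of $\Lambda_n$, and suppose that
$f(M)<0$. For $1\leq m\leq n$, the maps
\begin{equation*}
  \pi_j(x_0,\ldots,x_{n-1})=(x_j,\ldots,x_{j+m-1})\qquad(0\leq j\leq n-m)
\end{equation*}
send $\Lambda_n$ into $\Lambda_m$ and do not increase lengths. Let
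$M_m=\sum_j\pi_jM$. We first show that $f(M_m)<0$.

The kernel of $\pi_0$ on $M$ lies in $\Z^n$, so its determinant is at least $1$.
Hence $f(\pi_0M)\leq f(M)$. Next, let $M'$ be a primitive sublattice of $\pi_jM$,
with preimage $M''$ in $M$. The induced bijection $M/M''\to\pi_jM/M'$ does not
increase lengths, so
\begin{equation*}
  f(\pi_jM)-f(M')\leq f(M)-f(M'')\leq0.
\end{equation*}
Passing to a sublattice of finite index only increases $f$, so
$f(\pi_jM)\leq f(M')$ for all $M'\subseteq\pi_jM$. By \eqref{eq-Submodular}, it
follows that $f(B+\pi_jM)\leq f(B)$ for each sublattice $B$ of $\Lambda_m$. Adding
the lattices $\pi_jM$ one at a time, we obtain $f(M_m)\leq f(\pi_0M)<0$.

In particular $\det M_m<1$, so $M_m\cap\Z^m$ has index $p$ in $M_m$. Thus
\begin{equation}\label{eq-Window}
  1\leq\det(M_m\cap\Z^m)=p\det M_m<p\,e^{-\rank M_m},
\end{equation}
and $1\leq\rank M_m\leq r$.

Identify polynomials with their coefficient vectors, and let $I_m$ be the
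orthogonal complement of $M_m$ in $\Q[X]_{<m}$. A polynomial $F$ of degree less
than $m$ lies in $I_m$ if and only if $X^jF$ is orthogonal to $M$ for
$0\leq j\leq n-m$. Therefore $I_m+XI_m\subseteq I_{m+1}$. For $r<m<n$ we have
$I_m\neq0$, and Lemma \ref{LemmaPrincipal} gives $\rank M_{m+1}\leq\rank M_m$.
Equality must hold for some $m$ with $n-r\leq m<n$. For this $m$, the same lemma
gives
\begin{equation*}
  I_m=P\cdot\Q[X]_{<k},\qquad k=m-\rank M_m\geq n-2r,\qquad\deg P\leq r,
\end{equation*}
where we may take $P$ to be a primitive polynomial in $\Z[X]$. Since $P$ is
orthogonal to a vector of $\Lambda_m\setminus\Z^m$, we have
$P(\omega)\equiv0\pmod p$.

By Gauss's lemma, $P,XP,\ldots,X^{k-1}P$ is a basis of $I_m\cap\Z^m$. The distance
from $X^jP$ to the span of its predecessors is the Euclidean norm of $FP$ for some
monic real polynomial $F$, and this is at least
$\mathcal M(FP)\geq\mathcal M(P)$. Together with \eqref{eq-Window}, this gives
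\begin{equation*}
  \mathcal M(P)^k\leq\det(I_m\cap\Z^m)\leq\det(M_m\cap\Z^m)<p.
\end{equation*}
Let $Q$ be an irreducible factor of $P$ in $\Z[X]$ with
$Q(\omega)\equiv0\pmod p$. Then $Q$ is nonconstant, $Q\neq\pm X$, and
\begin{equation*}
  \log\mathcal M(Q)\leq\frac{\log p}{n-2r}\leq\frac{2}{C_5(\log\log p)^3}.
\end{equation*}
If $C_5$ is large enough, then Lemma \ref{LemmaDobrowolski} forces $Q=\pm\Phi_t$
for some $t$. Thus $\omega^t\equiv1\pmod p$, so that $d\mid t$ and
$\phi(d)\leq\phi(t)\leq\log p$. Since $\phi(d)\gg d/\log\log d$ and $d\geq n$, this
is impossible for large $C_5$.
\end{proof}

\section{Asymptotic behavior}\label{SectionAsymptotic}

We can now state and prove the general form of our result. Recall that
$D=\min\{d,\log p\,(\log\log p)^3\}$.

\begin{thm}\label{TheoremMain}
There is an absolute constant $C$ such that the following hold for every prime
$p\geq17$, every subgroup of $\F_p^{\times}$ of order $d\geq2$, and every
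$0<\eps<1$.
\begin{enumerate}
\item[(i)] $N(\eps)\geq\max\big\{1,\ p\exp\big(-E_d(\log(1/\eps)+3)\big)\big\}$.
\item[(ii)] If $0\leq\tau\leq\log(1/\eps)-C$, then
\begin{equation*}
  N(\eps)\leq2\exp\big(C(\eps e^{\tau})^{1/4}D\big)\,
  \max\big\{1,\ p\exp\big(-E_d(\tau)\big)\big\}.
\end{equation*}
\end{enumerate}
Consequently, the asymptotic formula \eqref{eq-Asymptotic} holds whenever
$p\to\infty$ and $\eps\to0$ in such a way that
$\log(2+D/\log p)=o(\log(1/\eps))$.
\end{thm}

\begin{proof}
For (i), combine Proposition \ref{PropLower} with Lemma \ref{LemmaShort}, taking
$2\pi^2s^2=\eps$ and noting that $\log2\pi^2<3$.

For (ii), let $n$ be as in Proposition \ref{PropWindow}, and let $\mathcal B$ be
as in Lemma \ref{LemmaShort}. We choose $C$ so large that
$\eps e^{\tau+C_1+2}\leq\delta_0$.

Suppose first that $d<n$, so that $d\leq C_5D$. Put $\tau'=\tau+C_1$, and consider
the sublattices of $\Lambda_d$ that minimize $f_{\tau'}$. They are primitive, they
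are permuted by $\sigma$, and by \eqref{eq-Submodular} the sum of two of them is
another. The sum of all of them is therefore a minimizer of the form
$M=V_A\cap\Lambda_d$. If $d\notin A$, then $M\subseteq\Z^d$ by Proposition
\ref{PropDet}, and $f_{\tau'}(M)\geq0$. If $d\in A$, then Propositions
\ref{PropDet} and \ref{PropCut} give
\begin{equation*}
  f_{\tau'}(M)=\frac12\Big(\tau'\sum_{t\in A}\phi(t)+\cut(A)\Big)-\log p
  \geq E_d(\tau)-\log p.
\end{equation*}
Since $|\mathcal B|\leq\#\{x\in\Lambda_d:|x|^2\leq\eps d\}$, the desired bound
follows from Proposition \ref{PropCount}, applied with $\tau'$.

Suppose next that $d\geq n$, so that $n\leq2C_5D$. The set $\mathcal B$ is a union
of $H$-orbits. On each of them, the average of $\sum_{j<n}\|b\omega^j/p\|^2$ is at
most $\eps n/2$. Hence this sum is at most $\eps n$ for at least half of the
elements $b$ of $\mathcal B$. By Propositions \ref{PropCount} and
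\ref{PropWindow},
\begin{equation*}
  |\mathcal B|\leq2\,\#\{x\in\Lambda_n:|x|^2\leq\eps n\}
  \leq2\exp\big(C_4(\eps e^2)^{1/4}n\big).
\end{equation*}
This proves (ii), after enlarging $C$ if necessary.

For the last assertion, write $\lambda=\log(1/\eps)$, and take
\begin{equation*}
  K=(2+D/\log p)\lambda,\qquad\tau=\lambda-4\log K.
\end{equation*}
Then $K\to\infty$ and $\tau\sim\lambda$, so (ii) eventually applies. Along with
(i), it gives
\begin{equation*}
  \min\{\log p,E_d(\tau)\}-\frac{CD}{K}-\log2
  \leq\log\frac{p}{N(\eps)}\leq\min\{\log p,E_d(\lambda+3)\}.
\end{equation*}
It is clear from \eqref{eq-E} that $E_d(x)\leq E_d(y)\leq(y/x)E_d(x)$ for
$0<x\leq y$. Thus $E_d(\tau)\sim E_d(\lambda)\sim E_d(\lambda+3)$. Moreover,
$D/K\leq\min\{d,\log p\}/\lambda$, while
$E_d(\tau)\geq\max\{d/\kappa,\tau/2\}$ by Proposition \ref{PropKappa} and
\eqref{eq-E}. Both error terms are therefore negligible.
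\end{proof}

The condition in the theorem is automatic when $d=O(\log p)$. Since
$D/\log p\leq(\log\log p)^3$, it also holds for every $d$ when
$\log(1/\eps)/\log\log\log p\to\infty$.

\begin{example}
Let $\eps=1/\log p$, and let $d\geq2$ be a power of $2$. By Table \ref{TableE}, we
have $E_d(\log(1/\eps))\sim\frac d4\log\log p$. If $d\sim c\log p/\log\log p$,
then $N(\eps)=p^{\max\{0,\,1-c/4\}+o(1)}$.
\end{example}

We finish with the two statements from the introduction.

\begin{proof}[Proof of Theorem \ref{TheoremThreshold}]
For (i), take $\tau=\tau_0$ in Theorem \ref{TheoremMain}(ii), and use the first
part of Proposition \ref{PropKappa}. For (ii), combine Proposition \ref{PropLower}
with the second part of Proposition \ref{PropKappa} and with Lemma
\ref{LemmaShort}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CorollaryGauss}]
Fix $0<\eps<1$, let $d$ be a large primorial, and define $x$ by
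$\log x=(1+\eps)d/\kappa$. By the Siegel--Walfisz theorem, there is a prime
$p=kd+1$ in $[x,2x]$. Apply Theorem \ref{TheoremThreshold}(ii) with
$2\pi^2s^2=\eps$. The number of residues that it provides tends to infinity with
$d$, so by Lemma \ref{LemmaShort} some $a\neq0$ satisfies
$\operatorname{Re}\eta(a)\geq(1-\eps)d$. Hence $|G(a)|\geq(1-\eps)p$. On the other
hand,
\begin{equation*}
  2kp\log kp\leq\frac{4p^2\log p}{d}=\Big(\frac{4(1+\eps)}{\kappa}+o(1)\Big)p^2.
\end{equation*}
Since $\kappa/4=e^{\gamma}/2$, the corollary follows on letting $\eps$ tend to
zero slowly as $d\to\infty$.
\end{proof}

\end{document}
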